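\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ord}{\mathrm{ord}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Non-vanishing of $p$-adic logarithms]{An elementary proof of the refined
non-vanishing of $p$-adic logarithms on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burungale, Skinner, and Wan showed that the $p$-adic logarithm of a non-torsion
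algebraic point on an abelian variety with real multiplication is non-zero along
every eigendifferential. They deduced this, and its extension to other fields of
endomorphisms, from the $p$-adic analytic subgroup theorem. We give a short
self-contained proof, based on B\'ezout's inequality and the valuation of a single
determinant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Logarithms of Heegner points}
The formula of Bertolini, Darmon, and Prasanna \cite{BDP} relates a value of a
$p$-adic $L$-function of a weight two newform $f$ to the square of
$\log_{\omega_f}(P_f)$. Here $P_f$ is a Heegner point on the abelian variety
attached to $f$, and $\omega_f$ is the differential defined by $f$. If $P_f$ has
infinite order, then its $p$-adic logarithm is a non-zero tangent vector. But
$\log_{\omega_f}(P_f)$ is only one coordinate of that vector, and applications to
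the Birch--Swinnerton-Dyer formula need this particular coordinate to be non-zero.
Burungale, Skinner, and Wan \cite{BSW} proved that it is.

\subsection{The question}
The argument in \cite{BSW} is a brief deduction from the $p$-adic version of
W\"ustholz's analytic subgroup theorem \cite{Wu2}, and all of the difficulty lies
in that theorem. Its proofs, by Matev \cite{Ma} and by Fuchs and Pham \cite{FP},
pass to a semistable quotient, construct an auxiliary function by Siegel's lemma,
and extrapolate by a $p$-adic Schwarz lemma. The argument is then concluded by
quoting a multiplicity estimate on group varieties \cite{Ph,Wu1}, itself a
substantial theorem. One may therefore ask:
$$
\text{Can the non-vanishing be proved directly from textbook facts?}
$$
This note gives such a proof.

\subsection{A representative result}
Fix a prime $p$ and embeddings of $\Qb$ into $\C$ and $\Qb_p$. Let $A/\Qb$ be an
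abelian variety with tangent space $t_A$, and let $\Omega$ be its space of
invariant differentials. Each $\omega\in\Omega$ defines a linear form
$\ell_\omega$ on $t_A$. Composing with the $p$-adic logarithm
$\log_A:A(\Qb_p)\to t_A\otimes\Qb_p$ gives
$$
\log_\omega=\ell_\omega\circ\log_A:A(\Qb_p)\to\Qb_p.
$$
For a field $F\subset\End^0(A)$ and an embedding $\sigma:F\hookrightarrow\Qb$, let
$\Omega_\sigma\subset\Omega$ be the subspace on which $F$ acts through $\sigma$.

\begin{thm}[{\cite[Thm.~1.1]{BSW}}]\label{thm:A}
Let $F\subset\End^0(A)$ be a field of degree $\dim(A)$ that has a real embedding.
If $x\in A(\Qb)$ has infinite order, then
$$
\log_\omega(x)\neq0
$$
for every $\sigma$ and every non-zero $\omega\in\Omega_\sigma$.
\end{thm}

We also prove the general form of this theorem, in which no real embedding is
required. It is stated in Section \ref{s:mr}. Section \ref{s:ker} contains the
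whole transcendence argument, and Section \ref{s:proofs} deduces the main results.

The simplification comes from the fact that $W=\ker\ell_\omega$ is a
\emph{hyperplane}. After passing to a quotient of $A$, every algebraic curve is
transverse to $W$ at a general point, so that the curve and $W$ together span all
directions. A function that vanishes to high order along $W$ on a curve therefore
vanishes to high order in the ordinary sense, which its degree forbids. Thus the
points of high vanishing along $W$ are finite in number, and B\'ezout's inequality
counts them (Lemma \ref{lem:zeros}). This replaces the multiplicity estimate on
group varieties, with its chains of translated ideals and its obstructing
subgroups. The count shows that a certain determinant is non-zero. If
$\log_\omega(x)=0$, that determinant is divisible by a higher power of $p$ than
the product formula allows. Siegel's lemma and extrapolation are not needed.

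\subsection{Some additional context}
The other ideas in Section \ref{s:ker} are classical. Differentiating along a
hyperplane at points that lie on a line is Baker's method; see \cite{PW} for
hyperplanes in general commutative groups. Interpolation determinants are due to
Laurent \cite{La}. Waldschmidt uses them to prove Baker's theorem in
\cite[Ch.~10]{Wa1}, and he uses a $p$-adic determinant on an abelian variety,
without derivatives, in \cite{Wa2}. These two arguments are the closest models for
\S\ref{ss:det}. Clearing the denominator of the addition law before
differentiating is the Baker--Coates--Anderson device, which also appears in
\cite{Ma,FP}.

Comparing the length of an ideal of derivatives with a B\'ezout bound is the basic
mechanism of multiplicity estimates \cite{BM,Ph,Wu1,Na}, and the case of Lemma
\ref{lem:zeros} that we apply also follows from \cite{Ph}. The contribution of
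this note is the direct proof of that lemma by transversality, and the short
complete proof that results. The deductions in Section \ref{s:proofs} are a
shortened form of those in \cite{BSW}, with a Zariski closure controlling the
field of definition as in \cite[\S3]{Ma}.

\section{Main results: statements}\label{s:mr}

\subsection{The set-up}
Let $L\subset H\subset\Qb$ be number fields, let $A$ be an abelian variety over
$L$, and let
$$
\theta:E\hookrightarrow\End^0_L(A)
$$
be an embedding of a number field. Put $\CO=E\cap\End_L(A)$, an order of $E$.
Tangent spaces, differentials, and abelian subvarieties are taken over $\Qb$. For
$\sigma:E\hookrightarrow\Qb$ the eigenspace $\Omega_\sigma$ is defined as above.
An abelian subvariety $B$ is \emph{$E$-stable} if $\CO B\subset B$.

\subsubsection{Trace fields}
An \emph{$E\times E$-extension} of $\theta$ is an embedding
$E\times E\hookrightarrow\End^0_{\Qb}(A)$ that agrees with $\theta$ on the
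diagonal. Its \emph{trace field} is generated over $L$ by the traces on $t_A$ of
the elements of $E\times0$. As in \cite[\S2.1.1]{BSW}, the extension need not be
defined over $L$ (see \S\ref{ss:hyp}).

\subsection{Main results}

\begin{thm}[{\cite[Thm.~2.3]{BSW}}]\label{thm:B}
Assume that
\begin{itemize}
\item[(a)] $\dim(A)=[E:\Q]$,
\item[(b)] no $E\times E$-extension of $\theta$ has its trace field contained in
$H$.
\end{itemize}
If $x\in A(H)$ has infinite order, then $\log_\omega(x)\neq0$ for every $\sigma$
and every non-zero $\omega\in\Omega_\sigma$.
\end{thm}

In the absence of (b) one has the following.

\begin{thm}[{\cite[Thm.~2.6]{BSW}}]\label{thm:C}
Let $x\in A(H)$ have infinite order. Among the $E$-stable abelian subvarieties
that contain a non-zero multiple of $x$ there is a smallest one, $B_x$.
\begin{itemize}
\item[(i)] If $\omega\in\Omega_\sigma$ and $\omega|_{B_x}\neq0$, then
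$\log_\omega(x)\neq0$.
\item[(ii)] If $\dim(A)=[E:\Q]$, then $B_x=A$ or $2\dim(B_x)=\dim(A)$.
\end{itemize}
\end{thm}

\section{The kernel of $\log_\omega$}\label{s:ker}
In this section $A$ is any abelian variety over $\Qb$ and $\omega$ is any element
of $\Omega$. Since $t_{B+B'}=t_B+t_{B'}$, there is a largest abelian subvariety
$A_\omega\subset A$ on which $\omega$ vanishes.

\begin{thm}\label{thm:ker}
If $x\in A(\Qb)$ and $\log_\omega(x)=0$, then $rx\in A_\omega$ for some integer
$r\geq1$.
\end{thm}

Apart from the product formula and basic properties of abelian varieties and
Jacobians, the proof uses three standard facts.
\begin{itemize}
\item[(L)] \emph{The logarithm} \cite[Ch.~III, \S7]{Bo}. The homomorphism $\log_A$
is functorial in $A$, and its kernel is the torsion subgroup. If $A$ is defined
over a finite extension $K_v$ of $\Q_p$, then $\log_A$ maps $A(K_v)$ to the tangent
space over $K_v$. Near $0$ it has an inverse $\exp$, given by convergent power
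series over $K_v$, whose differential at $0$ is the identity.
\item[(B)] \emph{B\'ezout's inequality} \cite[Prop.~7.1 and \S12.3]{Fu}. Let
$U\subset\C^n$ be a smooth closed subvariety of dimension $g$, and let $\deg(U)$
be the degree of its projective closure. If polynomials $f_1,\dots,f_g$ of degrees
at most $D_1,\dots,D_g\geq1$ have finitely many common zeros on $U$, then
$$
\dim_\C\C[U]/(f_1,\dots,f_g)\leq\deg(U)D_1\cdots D_g.
$$
\item[(H)] \emph{Growth of heights} \cite[\S B.5]{HS}. For a fixed projective
embedding of $A$ and a fixed $x\in A(\Qb)$, the logarithmic Weil height satisfies
$h(jx)=O(1+j^2)$.
\end{itemize}

\subsection{The set-up}
The form $\omega$ is the pull-back of a form $\omega'$ on $A'=A/A_\omega$, and
$A'_{\omega'}=0$ by the maximality of $A_\omega$. By functoriality of the
logarithm we may therefore assume that
\begin{equation}\label{eq:nd}
\text{$\omega$ is non-zero on every non-zero abelian subvariety of $A$,}
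\end{equation}
and we must show that $x$ is torsion. This is clear from (L) if $\dim(A)\leq1$. So
let $g=\dim(A)\geq2$, and put $d=g-1$.

Choose a number field $K$ over which $A$, $\omega$, and $x$ are defined, and embed
$A$ in $\mathbb{P}^n$ over $K$ with origin $(1:0:\cdots:0)$. Let $U\subset A$ be
the affine open set $X_0\neq0$, with coordinates $\xi=(\xi_1,\dots,\xi_n)$
numbered so that $\xi_1,\dots,\xi_g$ are algebraically independent. A function on
$U$ has \emph{degree at most $D$} if it is a polynomial of degree at most $D$ in
$\xi$.

Let $\partial_1,\dots,\partial_d$ be a $K$-rational basis of $W=\ker\ell_\omega$,
viewed as commuting invariant vector fields. They preserve $K[U]=K[\xi]$, so after
multiplying them by a positive integer we have
\begin{equation}\label{eq:der}
\partial_i\xi_l=P_{il}(\xi),\qquad P_{il}\in\CO_K[Z_1,\dots,Z_n].
\end{equation}
We say that $f$ \emph{vanishes to order $T$ along $W$} at $y$ if
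$\partial^\mu f(y)=0$ for all $\mu\in\Z_{\geq0}^d$ with $|\mu|<T$.

\subsection{Zeros along a hyperplane}

\begin{lem}\label{lem:zeros}
There is an integer $c\geq1$ such that the following holds for all integers
$D\geq1$ and $T\geq cD$. If a non-zero $f\in K[U]$ of degree at most $D$ vanishes
to order $T$ along $W$ at $S$ distinct points of $U$, then
$$
ST^{d}\leq cD^g.
$$
\end{lem}

\begin{proof}
Put $m=D\deg(U)$. At any point $y\in U(\C)$ the ordinary order of vanishing of $f$
is at most $m$: apply (B) to $f$ and $g-1$ general affine-linear functions
vanishing at $y$. We claim that the ideal
$$
I=(\partial^\mu f:|\mu|\leq m)\subset\C[U]
$$
has only finitely many zeros.

Otherwise its zero set contains an irreducible curve $C$ defined over $\Qb$. Let
$\tilde C$ be the smooth projective model of $C$, with Jacobian $J$. Up to
translation, $\tilde C\to A$ factors through a non-zero homomorphism $J\to A$. By
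\eqref{eq:nd} the pull-back of $\omega$ to $J$ is non-zero, and hence so is its
pull-back to $\tilde C$. Thus $C$ has a smooth point $y$ at which it is transverse
to $W$. Let $s\mapsto\gamma(s)$ parametrize $C(\C)$ near $y$. As $W$ is a
hyperplane, the map
$$
(s,w_1,\dots,w_d)\mapsto\gamma(s)+\exp_{A(\C)}(w_1\partial_1+\cdots+w_d\partial_d)
$$
is a holomorphic chart of $A(\C)$ at $y$. In this chart
$f=\sum_\mu\partial^\mu f(\gamma(s))\,w^\mu/\mu!$, and all terms with
$|\mu|\leq m$ vanish. So $f$ has ordinary order greater than $m$ at $y$. This
contradiction proves the claim.

By \eqref{eq:der} the given generators of $I$ have degree $O(D)$. By the claim,
$g$ general linear combinations of them have finitely many common zeros, since
each can be chosen to vanish on no positive-dimensional component of the zero set
of its predecessors. Hence (B) gives
$$
\dim_\C\C[U]/I=O(D^g).
$$
Now suppose $T\geq2m$. By Leibniz's rule, every element of $I$ vanishes to order
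$T-m$ along $W$ at the $S$ given points. These linear conditions on $\C[U]$ are
independent, because the jets of a regular function on $U$ can be prescribed
arbitrarily at finitely many points. Therefore
$$
\dim_\C\C[U]/I\geq S\binom{T-m-1+d}{d}\geq\frac{S(T/2)^d}{d!}.
$$
Comparing the two bounds proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ker}}\label{ss:det}
Suppose that $\log_\omega(x)=0$ and that $x$ has infinite order.

The functions $\xi_i(y+z)$ are regular at $(0,0)\in U\times U$. So there are
polynomials $Q_0,\dots,Q_g\in\CO_K[Y,Z]$ in two sets of $n$ variables, with
$Q_0(0,0)\neq0$, such that
\begin{equation}\label{eq:add}
Q_0(\xi(y),\xi(z))\,\xi_i(y+z)=Q_i(\xi(y),\xi(z))\qquad(1\leq i\leq g)
\end{equation}
whenever $y$, $z$, and $y+z$ lie in $U$.

Let $K_v$ be the closure of $K$ in $\Qb_p$ and $\CO_v$ its ring of integers, and
normalize the valuation by $\ord_p(p)=1$. Write $\CO_v\langle w\rangle$ for the
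ring of power series in $w=(w_1,\dots,w_d)$ whose coefficients lie in $\CO_v$ and
tend to $0$. Using the $p$-adic exponential, put
$$
\varphi(w)=\exp(w_1\partial_1+\cdots+w_d\partial_d).
$$
Multiplying the $\partial_i$ by a large power of $p$ preserves \eqref{eq:der}. As
$\xi(0)=0$, we can arrange in this way that $\varphi$ is a homomorphism defined on
$\CO_v^d$ with image in $U(K_v)$, that $\xi_i\circ\varphi\in\CO_v\langle w\rangle$
for all $i$, and that $Q_0(\xi(\varphi(w)),0)\neq0$ for all $w\in\CO_v^d$. Under
$\varphi$, the operator $\partial/\partial w_i$ corresponds to $\partial_i$.

The hypothesis $\log_\omega(x)=0$ says that $\log_A(x)$ lies in the $K_v$-span of
the $\partial_i$. By (L), after replacing $x$ with a non-zero multiple we have
\begin{equation}\label{eq:u}
x=\varphi(u),\qquad u\in p\,\CO_v^d.
\end{equation}

With $c$ as in Lemma \ref{lem:zeros} and $k$ a large integer, put
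$$
D=k^{2g-1},\qquad T=k^{2g+1},\qquad S=2ck,\qquad N=\binom{D+g}{g}.
$$
Implied constants below are independent of $k$. We have
\begin{equation}\label{eq:par}
T\geq cD,\qquad D^g=kT^d,\qquad DS^2=O(T).
\end{equation}

\subsubsection{The matrix}\label{sss:mat}
For $0\leq j<S$ put
$q_j(w)=Q_0(\xi(jx),\xi(\varphi(w)))\in\CO_v\langle w\rangle$, and note that
$q_j(0)\neq0$. For $|\mu|<T$ define a continuous linear form
$\lambda_{j,\mu}:\CO_v\langle w\rangle\to\CO_v$ by
$$
\lambda_{j,\mu}(\psi)=\Big(\frac{\partial}{\partial w}\Big)^{\mu}
\Big[q_j(w)^D\,\psi(ju+w)\Big]\Big|_{w=0}.
$$
Let $M_1,\dots,M_N$ be the monomials of degree at most $D$ in
$\xi_1,\dots,\xi_g$. We consider the matrix
$$
\mathcal{M}=\big(\lambda_{j,\mu}(M_s\circ\varphi)\big),
$$
with rows indexed by the pairs $(j,\mu)$ and columns by $s$.

To compute its entries, let $M_s=\xi_1^{\alpha_1}\cdots\xi_g^{\alpha_g}$ and put
$G=Q_0^{D-|\alpha|}Q_1^{\alpha_1}\cdots Q_g^{\alpha_g}$. By \eqref{eq:add},
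$$
q_j(w)^DM_s(\varphi(ju+w))=G(\xi(jx),\xi(\varphi(w))).
$$
Let $\delta_i$ be the derivation $\sum_lP_{il}(Z)\,\partial/\partial Z_l$ of
$\CO_K[Y,Z]$. Then \eqref{eq:der} and the chain rule give
$$
\lambda_{j,\mu}(M_s\circ\varphi)
=(\delta_1^{\mu_1}\cdots\delta_d^{\mu_d}G)(\xi(jx),0).
$$
Fix any complex embedding of $K$, and call the sum of the absolute values of the
coefficients of a polynomial its \emph{length}. The polynomial $G$ has degree
$O(D)$ and length at most $2^{O(D)}$. Each of the fewer than $T$ derivations
raises the total degree by $O(1)$, multiplies the length by at most $O(T)$, and
does not raise the degree in $Y$. Hence:
\begin{itemize}
\item[($*$)] Each entry in row $(j,\mu)$ of $\mathcal{M}$ is the value at
$\xi(jx)$ of a polynomial in $\CO_K[Y]$ of degree $O(D)$, whose length is at most
$T^{O(T)}$ in every complex embedding.
\end{itemize}

\subsubsection{A non-zero minor}
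The matrix $\mathcal{M}$ has entries in $K$, and its rank is $N$. Indeed, as
$q_j(0)\neq0$, a non-trivial $K$-linear relation among the columns would give a
non-zero $f\in K[U]$ of degree at most $D$ vanishing to order $T$ along $W$ at the
$S$ distinct points $jx$. This contradicts Lemma \ref{lem:zeros}, because
$ST^d=2cD^g$. So we can choose $\lambda_1,\dots,\lambda_N$ among the
$\lambda_{j,\mu}$ such that
$$
\Delta=\det\big(\lambda_r(M_s\circ\varphi)\big)_{1\leq r,s\leq N}\in K^\times.
$$

\subsubsection{An upper bound for $\ord_p(\Delta)$}
Let $j_r$ be the index $j$ of $\lambda_r$. By ($*$) there is a constant $c_1$ such
that, at every place $v'$ of $K$,
$$
|\Delta|_{v'}\leq C_{v'}\prod_{r=1}^N
\max\big\{1,|\xi_1(j_rx)|_{v'},\dots,|\xi_n(j_rx)|_{v'}\big\}^{c_1D},
$$
where $C_{v'}=1$ at the finite places and $C_{v'}=N!\,T^{c_1NT}$ at the infinite
ones. Insert these bounds for $v'\neq v$ into the product formula. Using (H) and
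\eqref{eq:par}, we obtain
\begin{equation}\label{eq:upper}
\ord_p(\Delta)\leq O\big(N(\log N+T\log T+DS^2)\big)=O(NT\log k).
\end{equation}

\subsubsection{A lower bound for $\ord_p(\Delta)$}
Choose an $\CO_v$-basis $z_1,\dots,z_d$ of the linear forms on $\CO_v^d$ such that
$z_i(u)=0$ for $i\geq2$. By \eqref{eq:u}, $p$ divides $z_1(u)$. The substitution
$w\mapsto ju+w$ turns a monomial $z^\nu$ into
$$
(jz_1(u)+z_1)^{\nu_1}z_2^{\nu_2}\cdots z_d^{\nu_d},
$$
and $\lambda_{j,\mu}(z^\nu)$ is an $\CO_v$-linear combination of the coefficients
of this polynomial in degrees less than $T$. Consequently
\begin{equation}\label{eq:mon}
\ord_p\lambda_{j,\mu}(z^\nu)\geq\nu_1-T,\qquad\text{and}\qquad
\lambda_{j,\mu}(z^\nu)=0\ \text{ if $\nu_i\geq T$ for some $i\geq2$.}
\end{equation}

Expand each $M_s\circ\varphi\in\CO_v\langle w\rangle$ in the monomials $z^\nu$. By
multilinearity, $\Delta$ is a convergent $\CO_v$-linear combination of
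determinants
$$
\det\big(\lambda_r(z^{\nu(s)})\big)_{1\leq r,s\leq N},\qquad
\nu(1),\dots,\nu(N)\in\Z_{\geq0}^d.
$$
If such a determinant is non-zero, then the $\nu(s)$ are distinct and satisfy
$\nu_i(s)<T$ for $i\geq2$. So at most $T^{d-1}$ of them have any given first
coordinate. Ordering them by first coordinate, we get $\nu_1(s)\geq s/T^{d-1}-1$.
Now apply \eqref{eq:mon} column by column. Since $N\geq D^g/g!=kT^d/g!$, this
gives
\begin{equation}\label{eq:lower}
\ord_p(\Delta)\geq\sum_{s=1}^N\Big(\frac{s}{T^{d-1}}-1-T\Big)
\geq\frac{N^2}{2T^{d-1}}-2NT\geq NT\Big(\frac{k}{2\cdot g!}-2\Big).
\end{equation}

For large $k$ the bounds \eqref{eq:upper} and \eqref{eq:lower} are incompatible.
This proves Theorem \ref{thm:ker}. \qed

\section{Proofs of the main results}\label{s:proofs}
We return to the setting of Section \ref{s:mr}.

\subsection{Proof of Theorem \ref{thm:C}}\label{ss:pfC}
Let $B_x$ be the identity component of the Zariski closure of the group
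$\CO x\subset A(H)$. It is a non-zero $E$-stable abelian subvariety, it is defined
over $H$, and it contains a non-zero multiple of $x$. If $B$ is $E$-stable and
contains $rx$ with $r\neq0$, then $\CO x\subset[r]^{-1}B$, so $B_x\subset B$. Thus
$B_x$ is the smallest such subvariety.

For $\omega\in\Omega_\sigma$ the space $\ker\ell_\omega$ is preserved by $E$, so
$A_\omega$ is $E$-stable. If $\log_\omega(x)=0$, then Theorem \ref{thm:ker} gives
$B_x\subset A_\omega$, that is, $\omega|_{B_x}=0$. This proves (i).

If $\dim(A)=[E:\Q]$, then $H_1(A(\C),\Q)$ has dimension two over $E$. So
\begin{equation}\label{eq:H1}
\dim_EH_1(B(\C),\Q)=1\quad\text{for every $E$-stable $B$ other than $0$ and $A$.}
\end{equation}
This proves (ii). \qed

\subsection{Proof of Theorem \ref{thm:A}}
Take $E=F$, and let $L=H$ be a number field over which $A$, $x$, and the action of
$F$ are defined. By Theorem \ref{thm:C}(i) it suffices to show that $B_x=A$. If
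not, then $H_1(B_x(\C),\R)$ is free of rank one over $F\otimes\R$ by
\eqref{eq:H1}. Its complex structure commutes with $F$, and so is a square root of
$-1$ in $F\otimes\R$. This is impossible, since $F$ has a real embedding. \qed

\subsection{Proof of Theorem \ref{thm:B}}
Again it suffices to show that $B_x=A$. Suppose not. By Poincar\'e reducibility,
some $\pi\in\Hom^0(A,B_x)\subset\End^0_{\Qb}(A)$ restricts to the identity on
$B_x$. Let $(a_i)$ and $(a_i^*)$ be $\Q$-bases of $E$ that are dual for the trace
form, and put
$$
\epsilon=\sum_ia_i\,\pi\,a_i^*.
$$
We have $\sum a_ia_i^*=1$, and $\sum aa_i\otimes a_i^*=\sum a_i\otimes a_i^*a$ for
all $a\in E$. Hence $\epsilon$ is a projector onto $B_x$ that commutes with $E$.
As $\epsilon\neq0,1$, the map $(a,b)\mapsto a\epsilon+b(1-\epsilon)$ is an
$E\times E$-extension of $\theta$. The trace of $(a,0)$ on $t_A$ is the trace of
$a$ on $t_{B_x}$. It lies in $H$, because $B_x$ and the action of $E$ are defined
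over $H$. This contradicts (b). \qed

\begin{remark}
As observed in \cite[\S2.1.1]{BSW}, under (a) all $E\times E$-extensions have the
same trace field, so (b) need only be checked for one of them. Indeed, let
$\epsilon$ and $\epsilon'$ be the images of $(1,0)$ under two extensions. By
\eqref{eq:H1}, one of $\epsilon$ and $1-\epsilon$ induces an $E$-equivariant
isogeny from $\epsilon'A$ onto $\epsilon A$ or $(1-\epsilon)A$. The traces of
$a\in E$ on the tangent spaces of these last two varieties add up to an element of
$L$, so they generate the same field over $L$.
\end{remark}

\section{Complements}
Nothing in this section is needed for the proofs above.

\subsection{Subspaces of higher codimension}
Suppose that $x\in A(\Qb)$ and that $\log_A(x)\in W'\otimes\Qb_p$ for some
$\Qb$-subspace $W'\subset t_A$. Write $W'=\bigcap_i\ker\ell_{\omega_i}$ with
finitely many $\omega_i$. By Theorem \ref{thm:ker}, a non-zero multiple of $x$
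lies in the identity component of $\bigcap_iA_{\omega_i}$, whose tangent space is
contained in $W'$. So Section \ref{s:ker} also proves the $p$-adic analytic
subgroup theorem for abelian varieties, which is quoted in \cite[Thm.~3.1]{BSW}.

\subsection{Complex multiplication}
Let $E'\subset\End^0_{\Qb}(A)$ be a field of degree $2\dim(A)$. Then
$H_1(A(\C),\Q)$ has dimension one over $E'$, so $0$ and $A$ are the only
$E'$-stable abelian subvarieties. By Theorem \ref{thm:C}(i), $\log_\omega(x)\neq0$
for every non-torsion $x\in A(\Qb)$ and every non-zero $E'$-eigendifferential
$\omega$.

When $E'$ is a quadratic extension of $E$, this gives the conclusion of
\cite[Thm.~2.5]{BSW} for every $\sigma:E\hookrightarrow\Qb$ with
$\dim\Omega_\sigma=1$. Some such restriction has to be added to that statement. To
see this, let $A_0/\Q$ be the elliptic curve $Y^2=X^3-X$ and let $y\in A_0(\Qb)$
be non-torsion. Let $\omega_1,\omega_2$ be the two pull-backs to $A=A_0^2$ of a
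non-zero invariant differential. Let $E=\Q(i)$ act diagonally. Then $A$ has complex
multiplication by $\Q(\zeta_8)\subset M_2(E)$, and $\omega_2$ is an
$E$-eigendifferential, but $\log_{\omega_2}(y,0)=0$.

\subsection{The field of definition in hypothesis (b)}\label{ss:hyp}
In the printed statement of \cite[Thm.~2.3]{BSW}, the $E\times E$-extension takes
values in $\End^0_L(A)$. The definition of trace fields and the proof given there
use extensions over $\Qb$, as we have done, and the statement must be read in this
way. For example, take $A=A_0^2$ as above and $L=\Q$, but now let $i\in E$ act by
$(y_1,y_2)\mapsto(-y_2,y_1)$. The algebra $\End^0_\Q(A)=M_2(\Q)$ contains no copy
of $E\times E$. Nevertheless, $\omega=\omega_2-i\omega_1$ is an eigendifferential
with $\log_\omega(y,[i]y)=0$, where $[i]$ is the automorphism of $A_0$ that
multiplies differentials by $i$.

\end{document}
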